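\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sm}{\setminus}

\title{Induced Packings of $A$-Paths of Length Zero Modulo Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an induced Erd\H os-P\'osa theorem for $A$-paths of length $0$ modulo~$4$: every graph contains $k$ disjoint such paths with no edge between their interiors, or a bounded number of vertices whose closed neighbourhoods meet all such paths. Passing from disjoint to induced packings costs at most a squaring of~$k$. Neither the distance between the paths nor the radius of the neighbourhoods can be improved.
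\end{abstract}

\section{Introduction}

Let $A$ be a set of vertices in a graph. An \emph{$A$-path} is a path between two distinct vertices of $A$ whose interior avoids $A$. By a theorem of Gallai~\cite{Gal61}, there are $k$ disjoint $A$-paths unless at most $2k-2$ vertices meet all $A$-paths. Bruhn and Ulmer~\cite{BU} proved a similar duality for $A$-paths of length $0$ modulo~$4$, which we call \emph{zero paths}: there is a function $f$ such that every graph contains $k$ disjoint zero paths or a set of at most $f(k)$ vertices that meets all zero paths. In other words, zero paths have the \emph{Erd\H os-P\'osa property}. Throughout, $f$ denotes any such function.

Disjoint paths may still be joined by many edges. What if we forbid these edges as well? Complete graphs show that we then have to delete closed neighbourhoods rather than single vertices. With this change Gallai's theorem survives. Hickingbotham and Joret~\cite{HJ} showed that there are $k$ disjoint $A$-paths with no edges between them, unless at most $54(k-1)$ closed neighbourhoods meet all $A$-paths.

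Their proof extracts the paths from a tree with many leaves in $A$. Such a tree, however large, need not contain a single zero path. Nevertheless, we prove:

\begin{theorem}\label{main}
There is an integer $c$ such that for every graph $G$, every $A\subseteq V(G)$ and every positive integer $k$ one of the following holds.
\begin{enumerate}[\rm (a)]
\item There are $k$ disjoint $A$-paths of length $0$ modulo $4$ such that no edge joins the interiors of two of them.
\item There is a set $X$ of at most $f(ck^2)+ck^2$ vertices such that every $A$-path of length $0$ modulo $4$ contains a vertex of $X$ or a neighbour of one.
\end{enumerate}
\end{theorem}

The theorem of Bruhn and Ulmer corresponds to the special case of graphs in which every edge has been subdivided four times. There, disjoint $A$-paths are never adjacent, and the $A$-paths that meet a given closed neighbourhood have a vertex in common.

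It may seem odd that (a) speaks only about interiors. This cannot be avoided. In Section~\ref{conclusion} we show that the theorem fails if edges at $A$ are forbidden too, or if the interiors are to be at distance at least~$3$, and that balls of larger radius do not help. If the paths may pass through $A$, as they may in~\cite{HJ}, then all edges between them can be excluded.

Theorem~\ref{main} follows from a reduction of induced packings to disjoint packings. We write $N[X]$ for the set that consists of $X$ and of all vertices joined to $X$ by an edge of $G-A$. An \emph{induced packing} is a set of disjoint $A$-paths no two of which are joined by an edge of $G-A$.

\begin{theorem}\label{transfer}
There is an integer $c$ with the following property. Let $\cF$ be a set of $A$-paths in a graph $G$ that includes all zero paths. If $\cF$ contains no induced packing of size $k$, then there is a set $X$ of at most $ck^2$ vertices such that $G-N[X]$ does not contain $ck^2$ disjoint paths from $\cF$.
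\end{theorem}

To obtain Theorem~\ref{main}, let $\cF$ be the set of zero paths and apply the theorem of Bruhn and Ulmer to $G-N[X]$.

The proof has two parts. If no vertex is adjacent to many paths of a disjoint packing, a fixed point argument yields an induced packing. Otherwise there are \emph{hubs}, vertices that are adjacent to many paths, and around these we build new zero paths. The difficulty is that there may be arbitrarily many hubs, and that different paths pass them in different orders. We let the paths vote for the hubs they pass first, and select a few hubs with a theorem from social choice~\cite{JMW,CLRVW}.

\medskip

For disjoint packings, the admissible length constraints are known. Thomas and Yoo~\cite{TY} treated prime moduli (see also Ulmer~\cite{Ulm}), and Kwon and Yoo~\cite{KY} characterised the sets of lengths in a finite abelian group for which $A$-paths have the Erd\H os-P\'osa property.

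Induced packings have been studied for cycles~\cite{AGHK}, for even cycles~\cite{AJKLP}, and for paths between two sets in graphs of bounded degree~\cite{GKL,HNST}. Closest to our work are the article of Hickingbotham and Joret~\cite{HJ}, which also covers long induced $A$-paths, and the coarse Gallai theorem of Distel, Giocanti, Hodor, Legrand-Duchesne and Micek~\cite{DGHLM}. Neither allows a modular constraint on the length.

\section{Legs, committees and routes}

All graphs are finite and simple. We fix a graph $G$ and a set $A\subseteq V(G)$. Until the end of Section~\ref{proofsec}, two vertices are \emph{neighbours} only if they are joined by an edge of $G-A$. Two subgraphs or vertex sets \emph{touch} if they share a vertex or if one contains a neighbour of a vertex of the other.

Paths are traversed from a first to a last vertex. A \emph{leg} is a path, possibly of length~$0$, whose first vertex is its only vertex in $A$. The \emph{position} of a vertex on a leg is its distance from the first vertex along the leg.

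We find our zero paths in three configurations. As in the windmills of~\cite{BU}, the main point is that among three even numbers there are two whose sum is divisible by~$4$.

\begin{lemma}\label{config}
In each of the following cases there is a zero path that uses only the named vertices and the vertices of the named paths.
\begin{enumerate}[\rm (a)]
\item $P$ is a leg, and five legs of even length end in $P-A$. Apart from their last vertices, these five are disjoint from $P$ and from each other.
\item A vertex $w$ has a neighbour on each of four disjoint $A$-paths that avoid~$w$.
\item Five disjoint legs avoid two distinct vertices $w,w'$, and each of them contains a neighbour of $w$ and ends in a neighbour of $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
All congruences are modulo $4$.

(a) Let the $i$th leg have length $\ell_i$ and end at position $p_i$ of $P$. There are distinct $i,j$ with $p_i+\ell_i\equiv p_j+\ell_j$ and $p_i\leq p_j$. These two legs and the part of $P$ between them form an $A$-path of length $\ell_i+(p_j-p_i)+\ell_j\equiv 2\ell_i\equiv 0$.

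(b) We may assume that none of the four paths is a zero path. Each of them yields two legs that end in $w$, one from each of its ends and both through the same neighbour of $w$. The lengths of these two legs do not sum to $2$ modulo~$4$. So one of them is even, or they are congruent to $1$ and $3$. If the latter holds for two of the paths, we combine a leg of length $1$ modulo $4$ from one with a leg of length $3$ modulo $4$ from the other. Otherwise three of the paths yield an even leg, and two of these legs form a zero path.

(c) Suppose there is no such zero path. Let $P_1,\ldots,P_5$ be the legs, let $u_i$ be a neighbour of $w$ on $P_i$, and let $\alpha_i$ be the length of the leg $P_iu_iw$. At most two of the $\alpha_i$ are even, and the odd ones are all congruent. So we may assume that $\alpha_1\equiv\alpha_2\equiv\alpha_3$. We may also assume that the lengths of $P_1$ and $P_2$ have the same parity. Then $P_1$, $w'$ and $P_2$ form an $A$-path of length $2$ modulo~$4$. Replace its initial segment $P_1u_1$, of length $\alpha_1-1$, by $P_3u_3wu_1$, of length $\alpha_3+1$. The result is a zero path, a contradiction.
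\end{proof}

Our main external tool is the following theorem. Jiang, Munagala and Wang~\cite{JMW} first obtained it with a larger constant, and~\cite[Theorem~2]{CLRVW} has $9.8217$ in place of~$10$.

\begin{theorem}[Charikar, Lassota, Ramakrishnan, Vetta and Wang~\cite{CLRVW}]\label{committee}
Let $m$ and $h$ be positive integers, and let each of $m$ voters rank a finite non-empty set of candidates in a linear order. Then there is a set $H$ of at most $h$ candidates such that, for every candidate $w$, fewer than $10m/h$ voters prefer $w$ to every member of $H$.
\end{theorem}

\begin{lemma}\label{hubs}
Let $m$ and $h$ be positive integers, let $P_1,\ldots,P_m$ be paths, and let $M_1,\ldots,M_m\subseteq V(G)\sm A$. Then there is a set $H$ of at most $h$ vertices with the following property. Let $P_i^-$ be the part of $P_i$ strictly before its first vertex with a neighbour in $H\cap M_i$, where $P_i^-=P_i$ if there is no such vertex. Then, for every vertex $v$, there are fewer than $10m/h$ indices $i$ such that $v$ lies in $M_i$ and has a neighbour in $P_i^-$.
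\end{lemma}

\begin{proof}
The candidates are the vertices of $G$. Voter $i$ first lists the vertices of $M_i$ that have a neighbour on $P_i$, ordered by their first such neighbour, and then all other vertices. Ties are broken arbitrarily. Take $H$ from Theorem~\ref{committee}. If $v\in M_i$ has a neighbour in $P_i^-$, then voter $i$ prefers $v$ to every member of $H$.
\end{proof}

A \emph{route} is a path of which at most the last vertex lies in $A$. The next lemma is a standard application of the deferred acceptance algorithm of Gale and Shapley~\cite{GS}; compare Diestel and Thomassen~\cite{DT}. We include the proof because our routes need not be disjoint.

\begin{lemma}\label{reroute}
Let $R_1,\ldots,R_m$ be routes, and let $\cL$ be a set of disjoint legs. Then we can assign distinct legs from $\cL$ to some of the routes, and find routes $R'_1,\ldots,R'_m$, such that
\begin{enumerate}[\rm (a)]
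\item $R'_i=R_i$ if no leg is assigned to $R_i$, and otherwise $R'_i$ follows $R_i$ up to a vertex of the assigned leg and then follows this leg back to $A$;
\item $V(R'_i)\cap V(R'_j)\subseteq V(R_i)\cap V(R_j)$ whenever $i\neq j$; and
\item every unassigned leg is disjoint from all $R'_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We send a token along each route, moving one token at a time. Suppose a token visits a vertex of some $L\in\cL$. If $L$ holds no token, or holds one at a larger position, then the visiting token stops and is held by $L$, and the token held so far resumes its journey. Otherwise the visiting token moves on. Eventually every token is held or has completed its route. We assign each leg that holds a token to the route of that token, and let $R'_i$ switch to the leg at the vertex where the token is held.

Once a vertex $v$ of $L$ has been visited, $L$ always holds a token at $v$ or at a smaller position. So the vertices that $R'_i$ uses after the switch were never visited, and neither were the vertices of unassigned legs. As the legs are disjoint, the $R'_i$ are routes that satisfy (b) and (c).
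\end{proof}

The last lemma of this section makes intersecting paths disjoint, so that most of them either remain complete or stop right next to another path. If $Q^*$ is a proper initial segment of a path $Q$, its \emph{successor} is the first vertex of $Q$ outside $Q^*$.

\begin{lemma}\label{partners}
Let $\cQ$ be a set of paths $Q$ with pairwise disjoint non-empty initial segments $Q^\circ$. Then there are pairwise disjoint non-empty initial segments $Q^*$ such that at least nine tenths of the paths $Q\in\cQ$ satisfy $Q^\circ\subseteq Q^*$ and one of the following:
\begin{enumerate}[\rm (a)]
\item $Q^*=Q$; or
\item $Q$ has a \emph{partner} $R\in\cQ\sm\{Q\}$ such that the successor of $Q^*$ lies on $R^*$ or is also the successor of $R^*$.
\end{enumerate}
Moreover, the partners can be chosen such that no path is the partner of more than $21$ paths.
\end{lemma}

\begin{proof}
Start with $Q^*=Q^\circ$ for all $Q$. In the following process some paths are declared \emph{paired} or \emph{cut}, and then remain so. A path $Q$ is \emph{active} if it is neither paired nor cut and if $Q^*\neq Q$. As long as possible, perform the first of these steps that applies.
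\begin{enumerate}[(1)]
\item If the segments of two active paths have the same successor, pair these two paths with each other.
\item If some $R^*$ contains the successors of more than $20$ active paths, shorten $R^*$ so that it ends in the $20$th of these successors, and declare $R$ cut.
\item If $Q$ is active and the successor of $Q^*$ lies on no segment, add it to $Q^*$.
\end{enumerate}
The segments stay disjoint. Since a segment never grows after it has been shortened, the process ends.

For a cut path $R$, consider the last time $R^*$ is shortened. Call the $20$ active paths whose successors then remain on $R^*$ the \emph{witnesses} of $R$. As long as a witness stays active, its successor stays on $R^*$. Thus no path is a witness twice, and at most $|\cQ|/20$ paths are cut.

So at least nine tenths of the paths $Q$ are neither cut nor paired with a cut path. These satisfy $Q^\circ\subseteq Q^*$. If such a $Q$ is paired, its partner is the path it is paired with. If it is still active, its partner is the path whose segment contains the successor of $Q^*$. Otherwise $Q^*=Q$. Every path is the partner of at most one paired and at most $20$ active paths.
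\end{proof}

\section{Thin case}

The \emph{contact graph} of a set $\cL$ of disjoint legs has vertex set $\cL$, with an edge between any two legs that touch. For a positive integer $\Delta$, we call $\cL$ \emph{$\Delta$-thin} if every vertex on a leg of $\cL$ has neighbours on at most $\Delta$ legs of $\cL$. As legs may be long, the contact graph of a thin set can still be dense. In this section we show that it then gives rise to an induced packing of zero paths.

\begin{lemma}\label{dense}
If the contact graph of $m$ disjoint legs has more than $13m$ edges, then there is a zero path whose vertices lie on at most $11$ of the legs.
\end{lemma}

\begin{proof}
For any two legs that touch, fix one edge of $G-A$ between them. Suppose that five fixed edges at a leg $P$ have their other end at an odd position. Then they complete five even legs that end in $P$, and Lemma~\ref{config}(a) applies. So we may assume that at most $4m$ fixed edges have an end at an odd position. We delete the corresponding edges from the contact graph.

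More than $9m$ edges remain, and thus there is a subgraph of minimum degree at least~$10$. In it we greedily find distinct legs $P,Q_1,\ldots,Q_5,R_1,\ldots,R_5$ such that each $Q_i$ is adjacent to $P$ and to $R_i$. Follow $R_i$ from $A$ to its fixed edge to $Q_i$, cross this edge, follow $Q_i$ to its fixed edge to $P$, and cross that edge too. All four ends of the two edges have even positions, so this is a leg of even length. Again Lemma~\ref{config}(a) applies.
\end{proof}

To use Lemma~\ref{dense} many times, we shorten the legs until the contact graph has bounded degree. We must not make it sparse in the process. The right lengths are given by a fixed point, which is a variant of a fractional stable matching; see Aharoni and Fleiner~\cite{AF}.

\begin{lemma}\label{thin}
Assume that $G$ has no induced packing of $k$ zero paths. Let $\cL$ be a $\Delta$-thin set of $m\geq 10^{10}\Delta k$ disjoint legs. Then we can delete at most $m/1000$ legs from $\cL$ so that each remaining leg touches at most $30000\Delta$ other remaining legs.
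\end{lemma}

\begin{proof}
Put $D=30000\Delta$, and let $\ell_P$ be the length of $P\in\cL$. Consider a point $x\in\prod_{P\in\cL}[0,\ell_P]$. Give the vertex $v$ at position $i$ of $P$ the weight
\[
\omega(v)=\min\{1,\max\{0,\,x_P-i+1\}\}.
\]
The vertices of weight $1$ form an initial segment $P'$ of $P$, and at most one other vertex of $P$ has positive weight. For distinct $P,Q\in\cL$, let $\omega(P,Q)$ be the maximum of $\omega(u)\omega(v)$ over all pairs of neighbours $u\in V(P)$ and $v\in V(Q)$, or $0$ if there is no such pair. Put $d_P=\sum_{Q\neq P}\omega(P,Q)$.

The map given by
\[
x_P\mapsto\min\{\ell_P,\max\{0,\,x_P+D-d_P\}\}
\]
is continuous, so by Brouwer's theorem it has a fixed point $x$. If $d_P>D$ at this point then $x_P=0$. But then only the first vertex of $P$ has positive weight, and $d_P=0$. If $d_P<D$ then $x_P=\ell_P$. Hence
\begin{equation}\label{fix}
d_P\leq D\text{ for all }P,\quad\text{and}\quad d_P=D\text{ whenever }P'\neq P.
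\end{equation}
In particular, the contact graph $C$ of the legs $P'$ has maximum degree at most~$D$. So we are done if at most $m/1000$ legs have $P'\neq P$.

Suppose there are more. By~\eqref{fix}, the sum of $\omega(P,Q)$ over all unordered pairs then exceeds $15\Delta m$. If $0<\omega(P,Q)<1$, then one of the two legs has a vertex of fractional weight with a neighbour on the other. As $\cL$ is $\Delta$-thin, there are at most $\Delta m$ such pairs. Therefore $C$ has more than $14\Delta m$ edges.

Find a zero path with Lemma~\ref{dense}, delete the at most $11$ legs it uses and all legs adjacent to them from $C$, and repeat. In fewer than $k$ such steps we lose at most $11(D+1)Dk\leq 10^{10}\Delta^2k\leq\Delta m$ edges, so more than $13m$ edges remain. We thus obtain an induced packing of $k$ zero paths, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{transfer}}\label{proofsec}

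Let $c_0$ be a sufficiently large integer that does not depend on $G$, $A$, $\cF$ or $k$. Put
\[
L=4000,\qquad r=c_0k,\qquad s=Lr,\qquad n=rs,\qquad b=10^4s.
\]
We prove the theorem with $c=6Lc_0^2$, so that $ck^2=6n$. Suppose it fails. Then
\begin{equation}\label{counter}
\begin{minipage}[c]{0.8\textwidth}\em
$\cF$ contains no induced packing of size $k$, but for every set $X$ of at most $4n$ vertices there are $6n$ disjoint paths from $\cF$ in $G-N[X]$.
\end{minipage}
\end{equation}
As $\cF$ includes all zero paths, the first assumption of Lemma~\ref{thin} is satisfied.

We construct $n$ \emph{strands} in $r$ rounds, $s$ in each round. A strand is a path $Q$ with a \emph{mark} $u\in V(Q)\sm A$ and a \emph{hub} $w$, which is a neighbour of $u$. Either $Q$ is an $A$-path, and then the strand is \emph{closed}, or $Q$ is a leg, and then it is \emph{open}. An open strand also has a \emph{second hub} $w'\neq w$, which is a neighbour of the last vertex $u'$ of $Q$.

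The mark splits $Q$ into two routes that start in $u$. The \emph{lower} route leads to the first vertex of $Q$, and the \emph{upper} route to the last. In later rounds we will change these routes, which may close an open strand. The vertices $u,w,u',w'$ stay as they were when the strand was created. They form its \emph{kernel}, where $u',w'$ are omitted if the strand was created closed. The \emph{body} of $Q$ is $V(Q)\sm(A\cup\{u,u'\})$. A vertex is \emph{crowded} once it touches the kernels of at least $b$ strands.

\medskip

We now describe a round. Let $X$ be the union of the kernels of all earlier strands, and let $M$ be the set of vertices outside $A$ that are not yet crowded. By~\eqref{counter}, there are $6n$ disjoint paths from $\cF$ in $G-N[X]$, the \emph{paths of the round}. Their interior vertices lie in $M$.

\emph{Step 1: marks and hubs.}
Apply Lemma~\ref{hubs} to the paths of the round, with $h=r^2$ and with all $M_i$ equal to $M$. If a path $P$ has a vertex with a neighbour in $H\cap M$, then the first such vertex is its mark, and one such neighbour is its hub. Every vertex of $M$ has neighbours in fewer than $60n/r^2=60L$ of the parts $P^-$.

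Suppose that $3n$ paths have no mark. Without their last vertices they form a $60L$-thin set of legs. By Lemma~\ref{thin}, there are $2n$ of these paths each of which touches fewer than $2\cdot10^6L$ of the others. Among them is an induced packing of size at least $r^2/10^6\geq k$, contrary to~\eqref{counter}. So more than $3n$ paths have a mark.

\emph{Step 2: rerouting.}
Let $\cL$ consist of the initial segments of the marked paths up to and including their marks. Apply Lemma~\ref{reroute} to $\cL$ and to the at most $2n$ routes of the earlier strands, and replace each route $R_i$ by $R_i'$. The two routes of a strand still share only its mark, so they still form a strand.

At least $n$ legs of $\cL$ are unassigned. Their paths have at most $r^2$ different hubs. Hence the $r$ most frequent of these hubs belong to at least $n/r=s$ of them. We select $s$ paths whose legs are unassigned and that have at most $r$ different hubs.

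\emph{Step 3: second hubs.}
For each selected path $P$, with mark $u$ and hub $w$, consider its final segment $uP$ and the set $M\sm\{w\}$. Apply Lemma~\ref{hubs} to these $s$ segments and sets with $h=r$, and let $H'$ be the resulting set. The bound in the lemma is $10s/r=10L$. If $uP$ has a vertex with a neighbour $w'\in (H'\cap M)\sm\{w\}$, let $u'$ be the first such vertex, and make $Pu'$ an open strand with second hub $w'$. Otherwise make $P$ a closed strand. This ends the round.

Note that the kernels of the new strands lie in $M$, and that every path of the round contributes vertices to at most one strand, old or new.

\medskip

From now on, strands, bodies and crowded vertices refer to the situation after the last round.

\begin{lemma}\label{strands}
The strands have the following properties.
\begin{enumerate}[\rm (a)]
\item Their lower routes are pairwise disjoint, strands from the same round are pairwise disjoint, and every vertex lies on at most $r$ strands.
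\item There are at most $n/L$ hubs and at most $n/L$ second hubs. Strands with the same hub are from the same round. At most $2n/L$ strands contain their own hub or second hub.
\item A vertex that lies in a kernel, or that is not crowded, touches the bodies of at most $72s$ strands.
\item At most $(4b+s)n$ pairs of strands have touching kernels.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) New strands are disjoint from each other, and their lower routes avoid all earlier strands by Lemma~\ref{reroute}(c). By Lemma~\ref{reroute}(b), later rerouting creates no intersections. A vertex lies on at most one path of each round, and so joins at most one strand per round.

(b) Each round creates at most $r$ hubs and at most $r$ second hubs, and $r^2=n/L$. By (a), each of these lies on at most one strand of its round. Once $w$ is the hub of a strand, the paths of all later rounds avoid $N[\{w\}]$.

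(c) Let $v$ be such a vertex; we may assume that $v\notin A$. In every round, $v$ lies in $M$ or the paths of the round avoid $N[\{v\}]$. Indeed, a vertex that is never crowded always lies in $M$. A kernel vertex lies in $M$ up to the round in which it first enters a kernel, and in $X$ afterwards.

Every body vertex comes from one of the parts $P_i^-$ of Lemma~\ref{hubs}, in Step~1 or Step~3 of some round. In a round with $v\in M$, the vertex $v$ lies on at most one path, and it has neighbours in fewer than $60L$ parts from Step~1. It has neighbours in fewer than $10L$ parts from Step~3, if we disregard the strands with hub $v$. By (b), there are at most $s$ strands with hub $v$ altogether. So $v$ touches at most $(70L+1)r+s\leq 72s$ bodies.

(d) A kernel has at most four vertices, none of which was crowded at the start of its round. So it touches fewer than $4b$ kernels from earlier rounds, and fewer than $s$ others from its own round.
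\end{proof}

Call a strand \emph{good} if its body contains no crowded vertex and if it contains neither its hub nor its second hub. By Lemma~\ref{strands}(c), each kernel touches at most $288s$ bodies. A body with a crowded vertex touches at least $b$ kernels, so there are at most $288sn/b<0.03n$ such bodies. With Lemma~\ref{strands}(b) we see that at least $0.96n$ strands are good.

Upper routes may still meet strands from other rounds. We therefore apply Lemma~\ref{partners} to the good strands, where $Q^\circ$ is the initial segment of $Q$ up to its mark. For the strands $Q$ that satisfy the conclusion of the lemma, we define an \emph{exit} $z(Q)$ and a partner as follows.
\begin{itemize}
\item If $Q^*\neq Q$, then $z(Q)$ is the successor of $Q^*$, and the partner is the one from Lemma~\ref{partners}.
\item If $Q^*=Q$ is closed, then $z(Q)$ is its last vertex, and $Q$ is its own partner.
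\item If $Q^*=Q$ is open, then $z(Q)$ is its second hub. We split the strands of this kind with the same second hub into pairs of mutual partners. At most one strand per second hub is left over, and we do not give it a partner.
\end{itemize}
Call a strand \emph{linked} if it has received a partner. There are at least $0.9\cdot0.96n-n/L\geq0.86n$ linked strands. The \emph{couple} of a linked strand consists of the strand and its partner. Every strand belongs to the couples of at most $23$ linked strands. We observe:
\begin{equation}\label{Apath}
\begin{minipage}[c]{0.8\textwidth}\em
if $Q$ is linked and has partner $R$, then $z(Q)$ is not the hub of $Q$, and there is an $A$-path $T(Q)$ through the mark of $Q$ with all vertices in $V(Q^*)\cup V(R^*)\cup\{z(Q)\}$.
\end{minipage}
\end{equation}
Indeed, $z(Q)$ is the second hub of $Q$ or lies on the good strand $Q$, so it is not the hub. If $z(Q)\in A$ we take $T(Q)=Q$. Otherwise $z(Q)$ lies outside $Q^*$, and it lies on $R^*$ or is joined by an edge to the last vertex of $R^*$. We then follow $Q^*$, go to $z(Q)$, and return along $R^*$ to its first vertex.

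Next, we bound the number of contacts. Each $Q^*$ is a leg, or becomes one when its last vertex is deleted. These legs form a $\Delta$-thin set for $\Delta=b+72s$. To see this, let $v\notin A$ be a vertex on one of them. By Lemma~\ref{strands}(c), it touches at most $72s$ bodies. If $v$ is a body vertex of its strand, then it is not crowded and touches fewer than $b$ kernels. If $v$ is the vertex $u$ or $u'$ of its strand, then it has no neighbour among the vertices $u,u'$ of other rounds, because the paths of each round avoid $N[X]$.

As $0.96n\geq10^{10}\Delta k$ for large $c_0$, Lemma~\ref{thin} applies. It gives a set $\cS$ of all but at most $n/1000$ good strands such that every $Q^*$ with $Q\in\cS$ touches at most $30000\Delta$ other such segments. For $Q\in\cS$, let $Q^+$ consist of $V(Q^*)$, the kernel of $Q$ and, if $Q$ is linked, the exit $z(Q)$.

\begin{lemma}\label{fewcontacts}
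There is an absolute constant $c_1$, independent of $c_0$, such that $Q^+$ and $R^+$ touch for at most $c_1sn$ pairs of strands $Q,R\in\cS$.
\end{lemma}

\begin{proof}
Every vertex of $R^+$ lies in the kernel of $R$, in its body, or in $V(R)\cap A$. By Lemma~\ref{strands}(c) and (d), there are at most $(288s+4b+s)n$ pairs in which the kernel of one strand touches the kernel or the body of the other. Now consider an exit $z(Q)$ outside the kernel of $Q$. If it lies in $A$, then it lies on at most $r$ strands. Otherwise it is a body vertex of a good strand, and so touches at most $72s+b$ of the sets $R^+$. In all remaining pairs $Q^*$ touches $R^*$, which happens at most $30000\Delta n$ times. Since $r\leq s$, $b=10^4s$ and $\Delta=10072s$, the lemma follows.
\end{proof}

\begin{lemma}\label{manypaths}
There are $n/1000$ pairwise disjoint sets $\cS_i\subseteq\cS$ such that, for each $i$, some zero path has all its vertices in $\bigcup_{Q\in\cS_i}Q^+$.
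\end{lemma}

\begin{proof}
We choose the sets one after the other, each of size at most~$8$. Suppose that fewer than $n/1000$ have been chosen. Call a linked strand \emph{available} if its couple lies in $\cS$ and avoids the chosen sets. At most $9n/1000$ good strands lie outside $\cS$ or in a chosen set. So at least $0.86n-23\cdot 9n/1000\geq n/2$ strands are available.

By Lemma~\ref{strands}(b), at least $L/2=2000$ available strands have the same hub $w$. They are from the same round, and thus pairwise disjoint. The vertex $w$ lies on at most one segment $R^*$, and we discard the at most $23$ strands whose couple contains this $R$. Each couple meets the couples of at most $44$ other strands. As $1977/45\geq37$, we can pick $37$ of the remaining strands with pairwise disjoint couples.

Assume first that five of them have the same exit $z$. As they are disjoint, $z$ is the second hub of at least four of them, and so $z\notin A$. Then their five segments $Q^*$ are legs that end in neighbours of $z$ and that avoid $z$ and $w$. Each contains its mark, a neighbour of $w$, and $z\neq w$ by~\eqref{Apath}. By Lemma~\ref{config}(c), these five strands can serve as the next set.

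Otherwise, ten of the $37$ strands have distinct exits. Draw an arc from one of the ten to another if the exit of the first lies on a segment of the couple of the second. As the segments are disjoint, every out-degree is at most~$1$. So the underlying graph is $3$-colourable, and there are four strands with no arc between them. Their paths $T(Q)$ from~\eqref{Apath} are disjoint, avoid $w$, and each contain a neighbour of $w$. By Lemma~\ref{config}(b), the union of the four couples can serve as the next set.
\end{proof}

We can now finish the proof of Theorem~\ref{transfer}. Put $m=n/1000$, and take one zero path for each of the $m$ sets in Lemma~\ref{manypaths}. As the sets are disjoint, Lemma~\ref{fewcontacts} shows that at most $c_1sn$ pairs of these paths touch. By Tur\'an's theorem, they include an induced packing of size at least
\[
\frac{m^2}{m+2c_1sn}=\frac{rs}{1000(1+2000c_1s)}\geq\frac{c_0k}{1000(1+2000c_1)}.
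\]
For large $c_0$ this is at least $k$, which contradicts~\eqref{counter}. This proves Theorem~\ref{transfer}, and with it Theorem~\ref{main}.

\section{Conclusion}\label{conclusion}

Our theorems carry over to some related types of paths. In this section, neighbours and distances are those of $G$ unless we say otherwise.

\begin{proposition}
Let $G$ be a graph, let $A\subseteq V(G)$, and let $k$ be a positive integer.
\begin{enumerate}[\rm (a)]
\item Theorem~\ref{main} also holds for $A$-paths of length $2$ modulo $4$.
\item There is an induced packing of $k$ even $A$-paths, or $O(k^2)$ closed neighbourhoods meet all even $A$-paths.
\item Consider the paths of length $0$ modulo $4$ that have two distinct ends in $A$ and may pass through $A$. There are $k$ disjoint such paths with no edge between any two of them, or at most $f(ck^2)+ck^2$ closed neighbourhoods meet all of them.
\end{enumerate}
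\end{proposition}

\begin{proof}
(a) As in~\cite{BU}, delete the edges inside $A$ and subdivide every other edge at $A$ once. This adds $2$ to the length of every remaining $A$-path. Apply Theorem~\ref{main}, and replace each subdividing vertex in $X$ by its neighbour outside $A$.

(b) Bruhn, Heinlein and Joos~\cite{BHJ} proved that in a graph without $t$ disjoint even $A$-paths, $O(t)$ vertices meet all even $A$-paths. Apply Theorem~\ref{transfer} to the set of even $A$-paths, and then this result to $G-N[X]$.

(c) Attach a new path of length $2$ to each vertex of $A$, and apply Theorem~\ref{main} to the set of new leaves. Replace each new vertex in $X$ by the vertex of $A$ to which its path is attached.
\end{proof}

Can Theorem~\ref{main} be strengthened further? The neighbourhoods cannot be replaced by single vertices. Attach a leaf to each vertex of $K_t$, and let $A$ be the set of leaves. Then there is no induced packing of two zero paths, but it takes $t-2$ vertices to meet all zero paths. Nor can we keep the paths further apart.

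\begin{proposition}
For all positive integers $m,\rho$ there are a graph $G$ and a set $A\subseteq V(G)$ such that any two zero paths are joined by an edge and have interiors at distance at most $2$, but no $m$ balls of radius $\rho$ meet all zero paths.
\end{proposition}

\begin{proof}
By a theorem of Erd\H os~\cite{Erd63}, there is a tournament in which for every set $I$ of at most $2m$ vertices some vertex outside $I$ has an arc to every vertex of $I$. For each vertex $j$ of the tournament take a long path $P_j$ with ends $a_j,b_j$. These paths are disjoint, and $A$ is the set of their ends. For each arc $ij$, join $a_i$ to an interior vertex $u_{ij}$ of $P_j$. We place these vertices so that the distances along $P_j$ between any two of $a_j$, $b_j$ and the $u_{ij}$ are multiples of $4$ and larger than $2\rho$.

The interior of any $A$-path lies in some $P_j$. The $A$-path uses at most two of the edges $a_iu_{ij}$, and its length is congruent modulo $4$ to the number it uses. So the zero paths are precisely the paths $P_j$. For an arc $ij$, the edge $a_iu_{ij}$ joins $P_i$ to $P_j$, and $u_{ij}$ has distance $2$ from the interior of $P_i$.

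Let $S_i$ consist of $a_i$ and the vertices $u_{ij}$ for all arcs $ij$. Distinct sets $S_i$ are at distance more than $2\rho$. So a ball of radius $\rho$ with centre on $P_h$ meets at most one of them, say $S_i$. If the ball meets $P_j$, then $j\in\{h,i\}$ or $ij$ is an arc. Given $m$ balls, let $I$ be the set of their at most $2m$ indices $h$ and $i$. If $j\notin I$ has an arc to every vertex of $I$, then $P_j$ avoids all the balls.
\end{proof}

The example relies on the fact that $A$-paths cannot pass through $A$. For large distances there is a second obstacle. Nguyen, Scott and Seymour~\cite{NSS} constructed, for all $m$ and $\rho$, a graph with vertex sets $S,T$ such that no three $S$--$T$ paths are pairwise at distance at least $3$, and no $m$ balls of radius $\rho$ meet all $S$--$T$ paths. Subdivide each of its edges three times. Attach a path of length $1$ to each vertex of $S$ and a path of length $3$ to each vertex of $T$, and let $A$ be the set of new leaves. The zero paths then correspond to the paths from $S$ to $T$. So there is no analogue of Theorem~\ref{main} for paths at distance at least $9$, even if distances are measured in $G-A$.

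We have not determined the optimal number of neighbourhoods. In our proof each of the $\Theta(k)$ rounds may add a constant to the number of bodies that a vertex touches, and Lemma~\ref{thin} then requires $\Theta(k^2)$ strands. We know of no example in which this loss is necessary.

\begin{problem}
Does Theorem~\ref{transfer} hold with $ck$ in place of $ck^2$?
\end{problem}

Prime moduli also remain open.

\begin{problem}
Does an analogue of Theorem~\ref{main} hold for $A$-paths of length $0$ modulo an odd prime?
\end{problem}

The modulus enters our argument only through Lemmas~\ref{config} and~\ref{dense}. Modulo~$4$, one or two hubs with enough paths attached force a zero path, whatever the lengths of these paths. For a large prime this is false, and one would presumably have to lead each path past many hubs in succession.

\end{document}
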